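# Exact Erasure and List Exponents for the Asymmetric Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact trade-off between the total and undetected error exponents of random superposition codes at every real value of Forney's threshold $T$. This includes the list decoding regime $T<0$, which Cao and Tan left open. The result holds for every discrete memoryless channel, for i.i.d. and constant composition codewords, for any number of layers, and for any subset of messages to be decoded. The trade-off is a minimum of convex programs, one per layer, and has an equivalent Gallager-type form. Decoding all messages has the same trade-off as decoding only the private message, of rate $R_1$, whenever $T\ge -R_1$, and this range cannot be enlarged in general. We also find the two exponents of Forney's decoder separately, for almost all rates and thresholds, and correct the earlier formula for the common message.

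**Index Terms.** Broadcast channels, superposition coding, erasure decoding, list decoding, error exponents, ensemble tightness.

## I. Introduction

### A. Background and Related Works

In the asymmetric broadcast channel (ABC), two receivers want a common message $m_2$, and one of them also wants a private message $m_1$. Körner and Marton [2] found its capacity region. For ordinary decoding, achievable exponents are due to Körner and Sgarro [3] and to Kaspi and Merhav [4]. Averbuch and Merhav [5] found the exact exponents of constant composition codes, following Merhav's study of bin index decoding [6]. Scarlett *et al.* [7] used Lagrange duality to analyze superposition codes under mismatched decoding.

Forney [8] found the optimal decoder that may erase or output a list, and bounded its single-user exponents. Telatar [9] gave achievable exponents that involve a pair of distributions, as ours do. Type enumeration [10] led to the exact single-user total error exponent [11]–[13]. Tridenski and Zamir [14] proved, for positive channels, that Forney's bound is tight for i.i.d. codes when $T\ge0$. They also obtained the single-user total error exponent for $T<0$.

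The closest work is that of Cao and Tan [1], who analyzed Forney's decoder on the ABC for $T\ge0$. Their main theorem evaluates the exponents for $m_1$ and for $(m_1,m_2)$ and shows that they agree. The difficulty is that the likelihoods of different private messages depend on the same cloud centers. Their method for removing this dependence needs $T\ge0$, and they pose $T<0$ as an open problem.

### B. Main Contributions

1. Theorem 1 gives the optimal trade-off for all $T\in\mathbb R$, with $K$ layers and any set of desired messages. The main tool is Lemma 8, which removes the dependence at every threshold at the cost of a constant factor.
2. Theorem 2 replaces the equality of exponents in [1, Thm. 1] by a finite-blocklength inequality. For $T>-R_1$, the optimal costs of private and joint decoding have ratio tending to one. The value $-R_1$ is best possible.
3. Theorem 3 gives the total and undetected exponents separately, including where their difference is not $T$.

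As consequences, the Gallager-type bound of [4] for the common message is ensemble-tight, while the formula in [1, Thm. 2] can be strictly smaller than the true exponent. As in [1], "exact" refers to ensemble averages. We prove no converse for arbitrary codes.

## II. Problem Formulation

### A. Notation

We write $[K]=\{1,\dots,K\}$, $|t|_+=\max\{t,0\}$ and $u_{>k}=(u_{k+1},\dots,u_K)$. Alphabets are finite and logarithms are natural. The relation $\lesssim$ denotes inequality up to a factor polynomial in the blocklength $n$, uniformly in types and in $T$. The relation $\approx$ means that $\lesssim$ holds in both directions. An empty maximum is $-\infty$ and an empty infimum is $+\infty$.

### B. System Model

Let $W:\mathcal X\to\mathcal Y$ be the memoryless channel to the receiver under study. It may have zero entries, and we write $W>0$ if it has none. Fix a distribution $P$ of $U=(U_1,\dots,U_K)$, where $U_1=X$. Fix positive rates $\mathbf R=(R_1,\dots,R_K)$ and put $M_j=\lceil e^{nR_j}\rceil$.

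The messages $m\in\prod_j[M_j]$ are the leaves of a tree whose nodes in layer $j$ are the tuples $(m_j,\dots,m_K)$. The root is in layer $K+1$. Each node in layer $j\le K$ carries a sequence in $\mathcal U_j^n$. It is drawn independently, given the sequences of its ancestors, according to

- the memoryless channel $P_{U_j|U_{>j}}$, in the **i.i.d. ensemble**;
- the uniform law on the conditional type class of $P_{U_j|U_{>j}}$, in the **constant composition ensemble**. Here $n$ runs over the integers for which $P$ is an $n$-type.

The sequence $X^n(m)$ at leaf $m$ is its codeword. The ABC is the case $K=2$, with cloud centers in layer 2.

### C. Definitions of Error Probabilities and Error Exponents

The receiver wants $m_S=(m_j)_{j\in S}$ for a nonempty $S\subseteq[K]$. Put $j_0=\min S$. For an output $y^n$ and a set $\mathcal B$ of leaves, let
$$L(\mathcal B)=\sum_{m\in\mathcal B}W^n(y^n|X^n(m)).$$
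Let $\mathcal A_w=\{m:m_S=w\}$, and let $\mathcal A$ be the set of this form that contains $\mathbf 1=(1,\dots,1)$.

A decoder is a family of regions $\mathcal D_w\subseteq\mathcal Y^n$, which may overlap. With $M=\prod_jM_j$, put
$$e^{\rm t}=\frac1M\sum_w\sum_{y^n\notin\mathcal D_w}L(\mathcal A_w),\qquad e^{\rm u}=\frac1M\sum_w\sum_{y^n\in\mathcal D_w}L(\mathcal A_w^c).$$
Thus $e^{\rm t}$ is the probability that the correct value is not output, and $e^{\rm u}$ is the mean number of wrong values output. For disjoint regions these are the total and undetected error probabilities.

The cost $e^{\rm t}+e^{nT}e^{\rm u}$ is minimized term by term by Forney's regions
$$\mathcal D_w^*=\{y^n:L(\mathcal A_w)\ge e^{nT}L(\mathcal A_w^c)\}.$$
Let $\bar e_S^{\rm t}(T)$ and $\bar e_S^{\rm u}(T)$ be the ensemble averages for this decoder. Their exponents $\lim-\frac1n\ln(\cdot)$ are denoted by $E_S^{\rm t}$ and $E_S^{\rm u}$ when they exist. The optimal average cost is
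$$\Gamma_S(T)=\bar e_S^{\rm t}(T)+e^{nT}\bar e_S^{\rm u}(T).$$

Let $\mathbb P_*$ be the joint law of the codebook and the output when $\mathbf 1$ is sent. By the symmetry of the ensemble,
$$\Gamma_S(T)=\frac{\sum_{y^n}\mathbb E\min\{L(\mathcal A),e^{nT}L(\mathcal A^c)\}}{\prod_{j\notin S}M_j}=\mathbb E_*\min\Big\{1,\frac{e^{nT}L(\mathcal A^c)}{L(\mathcal A)}\Big\}.\tag{1}$$

A pair $(E,E')\in\mathbb R^2$ is *achievable* if some codebook-dependent decoders have $\mathbb Ee^{\rm t}\le e^{-nE+o(n)}$ and $\mathbb Ee^{\rm u}\le e^{-nE'+o(n)}$.

## III. Main Results and Discussions

Let $\mathcal Q$ be the set of distributions $Q$ of $(U,Y)$ with $Q_U\ll P$ in the i.i.d. case, or with $Q_U=P$ in the constant composition case. All optimizations are over $\mathcal Q$, so each theorem covers both ensembles. Write $Q\sim_k\hat Q$ if the two distributions have the same $(U_{>k},Y)$-marginal. Define
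$$\mathsf D(Q)=D(Q\|P\times W),\qquad f(Q)=\mathbb E_Q\ln W(Y|X),$$
$$d_j(Q)=D(Q_{U_j|U_{>j}Y}\|P_{U_j|U_{>j}}|Q_{U_{>j}Y}).$$
For a nonnegative rate vector $\mathbf r$ and $0\le k\le K$, define the following functions of $(Q,\mathbf r)$:
$$\beta_k=\sum_{j=1}^k(d_j-r_j),\quad \Delta_k=\max_{0\le j\le k}(-\beta_j),\quad \Phi_k=\beta_k+\Delta_k,\quad v_k=f+\Delta_k .$$
For $K=2$, the functions $\Phi_2$ and $\Delta_2$ are the $\Phi$ and $\Delta$ of [1].

By the chain rule, $\beta_k-\beta_j$ for $j\le k$ is a conditional divergence given $(U_{>k},Y)$, minus a constant. Hence it is convex and continuous in $Q$, and so is $\Phi_k$. The function $v_k$ is upper semicontinuous and may equal $-\infty$.

Let $\mathbf R^l$ be $\mathbf R$ with $R_j$ replaced by zero for all $j\in S$ with $j>l$. In particular, $\mathbf R^0$ retains only the rates of the unwanted messages. Put $R_{S,k}=\sum_{j\in S,\,j\le k}R_j$.

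### A. Main Results

**Theorem 1.** *Let $G_S(T)=\min_{j_0\le k\le K}G_{S,k}(T)$, where*
$$G_{S,k}(T)=\min_{Q\sim_k\hat Q}\max\Big\{\mathsf D(\hat Q)+\Phi_k(Q,\mathbf R),\ \ \mathsf D(Q)+\Phi_k(\hat Q,\mathbf R^0)-R_{S,k}-T\Big\}.\tag{2}$$
*For every $T\in\mathbb R$ we have $\Gamma_S(T)\approx e^{-nG_S(T)}$. A pair $(E,E+T)$ is achievable if and only if $E\le G_S(T)$.*

**Theorem 2.** *Suppose that $1\in S$. For every $n$ and $T$,*
$$\frac{M_1-1}{M_1+e^{-nT}}\,\Gamma_{[K]}(T)\le\Gamma_S(T)\le\Gamma_{[K]}(T).\tag{3}$$
*Hence $G_S(T)=G_{[K]}(T)$ for $T\ge-R_1$, and $\Gamma_S(T)/\Gamma_{[K]}(T)\to1$ for $T>-R_1$. Conversely, there is an example with $K=2$ and $G_{\{1,2\}}(0)>0$ in which $G_{\{1\}}(T)>G_{\{1,2\}}(T)$ for every $T<-R_1$.*

The separate exponents also depend on the typical sizes of likelihood sums. Put
$$\sigma_j(\hat Q,\mathbf r)=\max\{v_j(Q,\mathbf r):Q\sim_j\hat Q,\ \Phi_j(Q,\mathbf r)=0\},$$
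so that $\sigma_0=f$. With $j$ ranging over $\{0,\dots,K\}$, let
$$a(Q)=\max_{j\notin S}\sigma_j(Q,\mathbf R^0),\qquad b(Q)=\max_{j\ge j_0}\sigma_j(Q,\mathbf R),\qquad c(Q)=\max_j\sigma_j(Q,\mathbf R).$$
Call a pair of layers $(k,l)$ *admissible* if $l\in S$ and either $k=l$, or $k>l$ and $k\notin S$. Define
$$\Psi_S^{\rm t}(\mathbf R,T)=\inf\Big\{\mathsf D(\hat Q)+\Phi_k(Q,\mathbf R^l)+\mathbb 1\{k>l\}\sum_{j\le l}d_j(Q')\Big\},\tag{4}$$
where the infimum is over admissible $(k,l)$ and triples $\hat Q\sim_kQ\sim_lQ'$ with
$$\max\{a(\hat Q),a(Q')\}<T+v_k(Q,\mathbf R^l).$$
When $k=l$, one may take $Q'=\hat Q$. Define also
$$\Psi_S^{\rm u}(\mathbf R,T)=\inf\big\{\mathsf D(\hat Q)+\Phi_k(Q,\mathbf R^0)-R_{S,k}\big\},\tag{5}$$
where the infimum is over $k\ge j_0$ and pairs $\hat Q\sim_kQ$ with
$$T+\max\{c(\hat Q),b(Q)\}<v_k(Q,\mathbf R^0).$$

**Theorem 3.** *For $\star\in\{\mathrm t,\mathrm u\}$, the exponent $E_S^\star$ exists and equals $\Psi_S^\star(\mathbf R,T)$*

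- *at every continuity point of $\Psi_S^\star$;*
- *for Lebesgue-almost every $(\mathbf R,T)\in(0,\infty)^K\times\mathbb R$;*
- *if $W>0$, for every $\mathbf R$ and all but countably many $T$.*

The theorems are proved in Sections VI–VIII.

### B. Discussion of Main Results

- For the ABC, put $\beta=d_1-R_1$ and $\gamma=d_2-R_2$, as in [1]. The programs $G_{S,2}$ for the three decoding tasks differ only in the second entry of (2). That entry is $\mathsf D(Q)+\Lambda(\hat Q)-T$, where
$$\Lambda=\begin{cases}\gamma+\beta&\text{for }(m_1,m_2),\\ \max\{\gamma+\beta,-R_1\}&\text{for }m_1,\\ \gamma+|\beta|_+&\text{for }m_2.\end{cases}$$
The truncation at $-R_1$ reflects the fact that a list contains at most $M_1$ private messages.

- Reporting only $m_S$ from each output of the joint decoder increases neither $e^{\rm t}$ nor $e^{\rm u}$. By (3), for $1\in S$ and $T>-R_1$ this strategy has average cost within a factor $1+o(1)$ of the optimum.

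- The identity $E^{\rm u}=E^{\rm t}+T$ is stated for all $T$ in [12, Lemma 1] and for all $T\ge0$ in [1], but it needs a restriction. If $W>0$, every ratio $L(\mathcal A_w)/L(\mathcal A_w^c)$ lies in $[e^{-n\lambda},e^{n\lambda}]$ for some constant $\lambda$. Thus $(E_S^{\rm t},E_S^{\rm u})$ is $(0,\infty)$ for $T>\lambda$ and $(\infty,-R_{S,K})$ for $T<-\lambda$. Proposition 5 gives a sufficient condition for the identity.

- The third distribution in (4) accounts for the shared cloud centers. A wrong cloud that supports a wrong private message also contains a satellite of the correct one. For an error to occur, this satellite may have to be atypically unlikely, and $Q'$ is its type.

- Theorems 1 and 2 have no exceptional points. In Theorem 3 there are thresholds at which the rates do not determine the exponent. For example, if $Y$ is independent of $X$, $K=1$ and $T=-R_1$, then adding two messages changes $\bar e^{\rm t}$ from $0$ to $1$.

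## IV. Evaluating the Exponents via Convex Duality

Each problem (2) is convex as written. To state its dual, take $0<s<1$, a vector $\rho$ with $s\le\rho_1\le\dots\le\rho_k\le1$, and a real function $g(u)$. Define
$$h_0=W(y|u_1)^se^{g(u)},\qquad h_j(u_{>j},y)=\Big[\sum_{u_j}P(u_j|u_{>j})\,h_{j-1}^{1/\rho_j}\Big]^{\rho_j},$$
and denote the last of these functions by $h_k^{s,\rho,g}$.

**Proposition 4.** *For every $T$,*
$$G_{S,k}(T)=\sup\Big\{-\ln\sum_{u_{>k},y}P(u_{>k})\,h_k^{1-s,\theta,\hat g}\,h_k^{s,\rho,g}-\sum_{j\le k}\rho_jR_j+\sum_{j\le k,\,j\notin S}(1-\theta_j)R_j-sT\Big\}.\tag{6}$$
*The supremum is over $s,\rho$ as above, over $1-s\le\theta_1\le\dots\le\theta_k\le1$, and over $g,\hat g$. For i.i.d. codes $g=\hat g=0$. For constant composition codes they range over functions with mean zero under $P$. For $j\in S$ one may take $\theta_j=\theta_{j+1}$, where $\theta_{k+1}=1$.*

The proof is in Appendix A. For i.i.d. codes on the ABC, (6) has at most four scalar parameters, and for $K=1$ it is Forney's bound.

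For i.i.d. codes with $K=2$, $S=\{2\}$ and $T=0$, (6) is the weak-decoder bound of [4, Thm. 1]. In the notation of that paper, $(s,\theta_1,\rho_1,\rho_2)=(\rho\lambda,\alpha,\rho\mu,\rho)$. The average error probability of optimal ordinary decoding is at most $\Gamma_S(0)$ by (1). It is at least $\Gamma_S(0)/2$, because an ordinary decoder has $e^{\rm t}=e^{\rm u}$. That bound is therefore ensemble-tight. In particular, the second weak-decoder bound of [4], reported there to be numerically larger, cannot exceed it at the same $P$ and rates.

The next proposition shows when (6) also gives the separate exponents.

**Proposition 5.**

1. *If $G_S(T-\delta)<G_S(T)+\delta$ for all $\delta>0$, then $E_S^{\rm t}=G_S(T)$.*
2. *If $G_S(T+\delta)<G_S(T)$ for all $\delta>0$, then $E_S^{\rm u}=G_S(T)+T$.*

*When $W>0$, the first hypothesis holds unless $G_S(T)+T=-R_{S,k}$ for some $k\ge j_0$, and the second holds unless $G_S(T)=0$.*

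The proof is in Appendix B. Together with Theorem 2, it shows that for $W>0$ the total exponents for $m_1$ and $(m_1,m_2)$ agree at every $T>-R_1$. Wherever they are positive in this range, the undetected exponents agree too.

## V. Examples

Both examples have $K=2$ and apply to both ensembles. We write $D_{\rm b}$ for the binary divergence.

### A. The Threshold $-R_1$ Is Best Possible

Let $U_2$ be constant, let $X$ be a uniform bit, and let $W$ erase with probability $1/2$. By convexity, we may restrict (2) to distributions invariant under exchanging the symbols $0$ and $1$. Such a distribution with $\mathsf D<\infty$ is determined by its erasure probability $\alpha$. Hence $\hat Q=Q$, and
$$\mathsf D=D_{\rm b}(\alpha\|\tfrac12),\qquad d_1=(1-\alpha)\ln2,\qquad d_2=0.$$
For real $r$, put
$$E_{\rm r}(r)=\min_\alpha\big\{D_{\rm b}(\alpha\|\tfrac12)+|(1-\alpha)\ln2-r|_+\big\}.$$
Let $T=-R_1-t$ with $t>0$. Substitution in (2) gives $G_{S,1}=E_{\rm r}(0)+t=E_{\rm r}(-t)$ for both $S=\{1\}$ and $S=\{1,2\}$. The terms with $k=2$ are no larger, and they give
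$$G_{\{1\}}(T)=E_{\rm r}(R_2)+t,\qquad G_{\{1,2\}}(T)=E_{\rm r}(R_2-t).$$

The function $E_{\rm r}(r)+r$ is convex and nondecreasing. The unique minimizer for $E_{\rm r}(0)$ is $\alpha=2/3$, so this function is constant up to $r=\frac13\ln2$ and strictly increasing afterwards.

Take $R_2=0.4\ln2$ and $R_1=0.05\ln2$. Then $G_{\{1\}}(T)>G_{\{1,2\}}(T)$ for every $t>0$. Also $G_{\{1,2\}}(0)=E_{\rm r}(R_1+R_2)>0$.

### B. The Common Message

For $S=\{2\}$, [1, Thm. 2] gives the total exponent as $\max\{\Psi_{\rm a},\Psi_{\rm c}\}$. Both quantities are minima of $\mathsf D(\hat Q)+\Phi_2(Q,\mathbf R)$ over $Q\sim_2\hat Q$. Their respective constraints are
$$f(\hat Q)\le T+v_2(Q,\mathbf R),\qquad \sigma_1(\hat Q,\mathbf R)\le T+v_2(Q,\mathbf R).$$
Formula (4) imposes the two constraints together, in agreement with the calculation for fixed $\hat Q$ in [1]. The last step of that proof interchanges the minimum over $\hat Q$ with a maximum. We show that this can change the value.

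Let $X=(U_2,V)$ consist of two independent uniform bits, sent over independent binary symmetric channels with crossover probability $0.1$. Put $I(\delta)=D_{\rm b}(\delta\|\frac12)$, and take $R_2=I(0.25)$, $R_1=I(0.15)$ and $T=0$.

In (6), choose $s=\frac12$, $\rho_2=\theta_2=1$, $\rho_1=\theta_1=(1+\lambda)/2$ and $g=\hat g=0$. With $E_0$ denoting Gallager's function for one component channel, we get
$$\begin{aligned}E^{\rm t}_{\{2\}}=G_{\{2\}}(0)&\ge E_0(1)-R_2+\max_{0\le\lambda\le1}[E_0(\lambda)-\lambda R_1]\\&=D_{\rm b}(0.25\|0.1)+D_{\rm b}(0.15\|0.1)>0.104.\end{aligned}$$

Now let $Q[\delta,\delta']$ be the joint law when the two crossover probabilities are $\delta$ and $\delta'$. The choice $Q=Q[0.25,0.15]$ has $\Phi_2=\Delta_2=0$. Taking $\hat Q=Q[0.2,0.2]$ gives $f(\hat Q)=f(Q)$, so
$$\Psi_{\rm a}\le2D_{\rm b}(0.2\|0.1)<0.089.$$

For $\Psi_{\rm c}$, take $\hat Q=Q[0.25,0.1]$. If $\tilde Q\sim_1\hat Q$ flips the second bit with probability $\delta$, Fano's inequality gives $d_1(\tilde Q)\ge I(\delta)$. Thus $\Phi_1(\tilde Q,\mathbf R)=0$ forces $\delta\ge0.15$, and then
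$$v_1(\tilde Q,\mathbf R)\le f(Q)+D_{\rm b}(0.15\|0.1)-D_{\rm b}(\delta\|0.1)\le f(Q).$$
The pair $(\hat Q,Q)$ is therefore feasible, and $\Psi_{\rm c}\le D_{\rm b}(0.25\|0.1)<0.093$. Hence $\max\{\Psi_{\rm a},\Psi_{\rm c}\}<E^{\rm t}_{\{2\}}$.

## VI. Proof of Theorem 1

We use the type enumerators of [10]. The *type* of a leaf is the joint type of $y^n$ and the sequences on its path from the root. A *box of height $k$* is a nonempty set of leaves of the form
$$\mathcal B=\mathcal I_1\times\dots\times\mathcal I_k\times\{m_{>k}\}.$$
Its *context* consists of $y^n$ and the sequences in layers above $k$ that its leaves share. It has *rates* $\mathbf r$ if $|\mathcal I_j|\approx e^{nr_j}$ for $j\le k$. Let $N_{\mathcal B}(Q)$ count its leaves of type $Q$.

Suppose that $y^n$ and the ancestors of a node in layer $j$ have joint type $Q_{U_{>j}Y}$. In either ensemble, the node extends this to $Q_{U_jU_{>j}Y}$ with a probability $p_j\approx e^{-nd_j(Q)}$ that depends only on the $n$-type $Q$. Put
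$$\mu_j=\prod_{i=j+1}^k|\mathcal I_i|p_i\quad(0\le j\le k),\qquad \pi=\min_j\mu_j,\qquad \nu=\mu_0/\pi.$$
For a box with rates $\mathbf r$,
$$\pi\approx e^{-n\Phi_k(Q,\mathbf r)},\qquad \nu\approx e^{n\Delta_k(Q,\mathbf r)}.\tag{7}$$

**Lemma 6.** *Given a context of type $Q_{U_{>k}Y}$, the count $N=N_{\mathcal B}(Q)$ satisfies*
$$\mathbb EN=\pi\nu,\qquad \Pr\{N>0\}\le\pi,\qquad \Pr\{N\ge\nu/2\}\ge\frac{\pi}{4(k+1)}.$$
*Moreover, $\mathbb EN^q\le(q-1)!\,(k+1)^{q-1}\pi\nu^q$ for every integer $q\ge1$.*

*Proof.* The mean number of nodes of the box in layer $j+1$ with the required marginal type is $\mu_j$. This gives the first two claims.

Next, condition on the paths of $q$ given leaves of type $Q$, not necessarily distinct. Classify each leaf by its lowest node on the union of these paths. There are at most $q$ such nodes in layer $j+1$, and each contributes at most $\mu_0/\mu_j\le\nu$ to the conditional mean of $N$. Hence $\mathbb EN^{q+1}\le q(k+1)\nu\,\mathbb EN^q$, which proves the moment bound.

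Finally, $\mathbb E[N\mathbb 1\{N<\nu/2\}]\le\pi\nu/2$. The Cauchy–Schwarz inequality therefore gives $\Pr\{N\ge\nu/2\}\ge(\pi\nu/2)^2/\mathbb EN^2$. ∎

**Lemma 7.**

1. *Any pair $Q\sim_k\hat Q$ in $\mathcal Q$ can be rounded to $n$-types $Q_n\sim_k\hat Q_n$ in $\mathcal Q$, with each entry of $nQ$ and $n\hat Q$ replaced by its floor or ceiling.*
2. *If $n$-types $Q_n\in\mathcal Q$ converge to $Q$ and $Q'\sim_lQ$, then there are $n$-types $Q_n'\sim_lQ_n$ in $\mathcal Q$ that converge to $Q'$.*

*Proof.* Form a network with two hubs, two copies of each letter $u$, and a vertex for each $(u_{>k},y)$. Send $n\hat Q_U(u)$ from the first hub to the first copy of $u$, and $n\hat Q(u,y)$ from there to $(u_{>k},y)$. Send $nQ(u,y)$ from $(u_{>k},y)$ to the second copy of $u$, and $nQ_U(u)$ from there to the second hub. Return $n$ to the first hub.

This is a circulation. By the integrality theorem [17], any circulation can be replaced by an integer one that lies between its floor and ceiling on each edge. This proves Part 1.

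For Part 2, choose $\eta_n\downarrow0$ with $Q_n\ge(1-\eta_n)Q$ entrywise. Apply Part 1 to $Q_n$ and $Q_n+(1-\eta_n)(Q'-Q)$. ∎

The rounding in Part 1 leaves $n$-types unchanged and does not enlarge supports. It changes each $d_j$, and also $f$ and $\mathsf D$ when finite, by $O(n^{-1}\ln n)$ uniformly.

We now remove the dependence in (1). Fix $y^n$ and put $\tau=e^{nT}$. For $\mathcal Z_k=\{m:m_j=1\text{ for all }j>k\}$, let
$$Z_k=L(\mathcal Z_k),\qquad A_k=L(\mathcal Z_k\cap\mathcal A),\qquad B_k=Z_k-A_k.$$
Let $Z_k'$ be a copy of $Z_k$ generated independently given the context of $\mathcal Z_k$. Define
$$\phi_k=\mathbb E\min\{A_k,\tau B_k\},\qquad \psi_k=\mathbb E\min\{A_k,\tau Z_k'\}.$$
Put $\bar M_k=1$ for $k\in S$ and $\bar M_k=M_k$ otherwise.

**Lemma 8.** *For every $k\ge j_0$ and every $\tau>0$,*
$$\max\{\bar M_k\phi_{k-1},\ \psi_k/18\}\le\phi_k\le\bar M_k\phi_{k-1}+\psi_k.$$

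*Proof.* We argue conditionally on the context of $\mathcal Z_k$ and then average. We use repeatedly that the minimum of two nonnegative numbers is nondecreasing and subadditive in each of them.

*Case $k\in S$.* Here $A_k=A_{k-1}$ and $B_k=B_{k-1}+\tilde Z$. The term $\tilde Z$ is the sum over the $M_k-1$ subtrees with $m_k\ne1$, and it is independent of $A_k$. Put $\tilde\psi=\mathbb E\min\{A_k,\tau\tilde Z\}$. Then
$$\max\{\phi_{k-1},\tilde\psi\}\le\phi_k\le\phi_{k-1}+\tilde\psi.$$
Two sets of size $M_k-1$ cover $[M_k]$, so $\tilde\psi\le\psi_k\le2\tilde\psi$. This settles the case.

*Case $k\notin S$.* Now $(A_k,B_k)$ is a sum of $M_k$ i.i.d. pairs $(A^{(i)},B^{(i)})$, each distributed as $(A_{k-1},B_{k-1})$. Put $\delta_i=A^{(i)}-\tau B^{(i)}$ and $V_\pm=\sum_i|\pm\delta_i|_+$. We have the identity
$$\min\{A_k,\tau B_k\}=\sum_i\min\{A^{(i)},\tau B^{(i)}\}+\min\{V_+,V_-\}.\tag{8}$$
It gives $\phi_k\ge M_k\phi_{k-1}$.

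Harris's inequality [15] states that an increasing event and a decreasing event in independent real variables are nonpositively correlated. Since $V_+$ increases and $V_-$ decreases in each $\delta_i$,
$$\Pr\{V_+>t,V_->t\}\le\Pr\{V_+>t\}\Pr\{V_->t\}\le\Pr\{A_k>t\}\Pr\{\tau Z_k'>t\}.$$
Integrating over $t>0$ bounds the mean of the last term of (8) by $\psi_k$. This proves the upper bound.

It remains to show $\psi_k\le18\phi_k$. Choose disjoint $I,J\subseteq[M_k]$ of size $\lfloor M_k/2\rfloor$, and write $A^I=\sum_{i\in I}A^{(i)}$, and similarly for the other partial sums. As $j_0<k$, exchanging the indices $1$ and $2$ in layer $j_0$ shows that $B^J$ stochastically dominates $A^J$.

Three sets of size $\lfloor M_k/2\rfloor$ cover $[M_k]$. So $A_k$ is at most a sum of three variables distributed as $A^I$, and $Z_k'$ is at most a sum of six variables stochastically dominated by $B^J$. Since $A^I$ and $B^J$ are independent,
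$$\psi_k\le18\,\mathbb E\min\{A^I,\tau B^J\}\le18\phi_k.\qquad∎$$

*Proof of Theorem 1.* Put $\Gamma_{S,k}=(\bar M_1\cdots\bar M_k)^{-1}\sum_{y^n}\psi_k$. Since $\phi_{j_0-1}=0$, iterating Lemma 8 in (1) gives
$$\frac1{18}\max_{k\ge j_0}\Gamma_{S,k}\le\Gamma_S(T)\le\sum_{k\ge j_0}\Gamma_{S,k}.\tag{9}$$

The variables $A_k$ and $Z_k'$ are sums over conditionally independent boxes with rates $\mathbf R^0$ and $\mathbf R$. Split both sums by type. The minimum of the two sums lies between the largest of the pairwise minima and their total. There are polynomially many types, so it suffices to treat each pair $\hat Q\sim_kQ$ with $f(\hat Q)$ and $f(Q)$ finite.

Let $\hat N$ and $N$ be the two counts. Given a context of the common marginal type, Lemma 6 yields
$$\mathbb E\min\{\hat Ne^{nf(\hat Q)},\tau Ne^{nf(Q)}\}\approx\hat\pi\pi\min\{\hat\nu e^{nf(\hat Q)},\tau\nu e^{nf(Q)}\}.\tag{10}$$
For the upper bound, replace the minimum by either entry times the indicator that the other is nonzero. For the lower bound, restrict to the event $\{\hat N\ge\hat\nu/2,\ N\ge\nu/2\}$.

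The probability that the context has this type, summed over $y^n$, is $\approx e^{-n\kappa}$, where
$$\kappa=D(Q_{U_{>k}}\|P_{U_{>k}})-H_Q(Y|U_{>k}).$$
The chain rule gives
$$\mathsf D(Q)=\kappa+\sum_{j\le k}d_j(Q)-f(Q),\tag{11}$$
and the same holds for $\hat Q$ with the same $\kappa$.

Multiply (10) by $e^{-n\kappa}/(\bar M_1\cdots\bar M_k)$. By (7) and (11), the two entries acquire exactly the two exponents in (2). By Lemma 7, restricting (2) to types changes its value by $O(n^{-1}\ln n)$. Hence $\Gamma_{S,k}\approx e^{-nG_{S,k}(T)}$, and (9) proves the first assertion.

Forney's decoder has $\bar e^{\rm t}\le\Gamma_S(T)$ and $\bar e^{\rm u}\le e^{-nT}\Gamma_S(T)$, so it achieves $(G_S(T),G_S(T)+T)$. Conversely, decoders that achieve $(E,E+T)$ have average cost at most $e^{-nE+o(n)}$. Their cost is at least $\Gamma_S(T)$, so $E\le G_S(T)$. ∎

## VII. Proof of Theorem 2

Work under $\mathbb P_*$ and put $\tau=e^{nT}$. Let $F_0=L(\{\mathbf 1\})$, which is almost surely positive, and let $F=L(\{\mathbf 1\}^c)$. Define
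$$z=\tau F/F_0,\qquad \xi=L(\mathcal A\setminus\{\mathbf 1\})/F,$$
with $\xi=0$ if $F=0$. By (1),
$$\Gamma_{[K]}(T)=\mathbb E_*\min\{1,z\},\qquad \Gamma_S(T)=\mathbb E_*\min\Big\{1,\frac{z(1-\xi)}{1+\xi z/\tau}\Big\}.$$
This gives the upper bound in (3).

Every leaf of $\mathcal A\setminus\{\mathbf 1\}$ has $m_1=1$ and $m_{>1}\ne(1,\dots,1)$. Fix $i\in[M_1]$, and exchange the codewords at $(1,m_{>1})$ and $(i,m_{>1})$ for all $m_{>1}\ne(1,\dots,1)$. This preserves $\mathbb P_*$, $F_0$ and $F$. The $M_1$ resulting images of $\mathcal A\setminus\{\mathbf 1\}$ are disjoint, so
$$\mathbb E_*[\xi\mid F_0,F]\le1/M_1.$$

The fraction in the formula for $\Gamma_S$ is nondecreasing in $z$. Replacing $z$ by $\min\{1,z\}$ shows that
$$\min\Big\{1,\frac{z(1-\xi)}{1+\xi z/\tau}\Big\}\ge\min\{1,z\}\,\frac{1-\xi}{1+\xi/\tau}.$$
The last factor is convex and decreasing in $\xi$, and it equals $(M_1-1)/(M_1+1/\tau)$ at $\xi=1/M_1$. Jensen's inequality, conditionally on $(F_0,F)$, proves (3).

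The equality of exponents follows from Theorem 1. The example is in Section V-A. ∎

## VIII. Proof of Theorem 3

Call a box *regular* if each $\mathcal I_j$ is either a singleton, with rate $0$, or $[M_j]$ with at most two elements removed, with rate $R_j$. There are only exponentially many regular boxes.

Fix $0<\epsilon<\min_jR_j$. Let $\mathbf r_\epsilon$ be $\mathbf r$ with each nonzero entry reduced by $\epsilon$. This operation lowers $v_k$ and raises $\Phi_k$, each by at most $K\epsilon$. Let $a_\epsilon,b_\epsilon,c_\epsilon$ be $a,b,c$ computed at $\mathbf R_\epsilon$, and put $C=K+3$. Throughout, $n$ is large.

**Lemma 9.** *There is an event $\mathcal G$ with $\frac1n\ln\mathbb P_*(\mathcal G^c)\to-\infty$ on which the following hold for every $n$-type $Q\in\mathcal Q$ and every regular box $\mathcal B$ of height $k$ and rates $\mathbf r$.*

1. *$N_{\mathcal B}(Q)\le e^{n(\Delta_k(Q,\mathbf r)+\epsilon)}$.*
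2. *If the context has type $Q_{U_{>k}Y}$, and $k=0$ or $r_k>0$, then $L(\mathcal B)\ge e^{n(\sigma_k(Q,\mathbf r_\epsilon)-\epsilon)}$.*
3. *If $N_{\mathcal B}(Q)>0$, then $L(\mathcal B)\ge e^{n(v_k(Q,\mathbf r_\epsilon)-\epsilon)}$.*

*Proof.* Since $W^n\le1$, a union bound reduces the problem to a uniform superexponential estimate for one output, one box and one type. Part 1 then follows from the moment bound of Lemma 6 with $q$ arbitrarily large.

Part 2 is trivial if $k=0$ or $\sigma_k=-\infty$. Otherwise let $Q^*$ attain $\sigma_k(Q,\mathbf r_\epsilon)$. Because $r_k>0$,
$$\beta_k(Q^*,\mathbf r)-\beta_j(Q^*,\mathbf r)\le-\epsilon\qquad(j<k).$$
Round $Q^*$ together with $Q$ by Lemma 7, and split $\mathcal I_k$ into $n^2$ nearly equal parts. For the rounded type, each sub-box has $\pi=1$ and $\nu e^{nf}\ge2e^{n(\sigma_k(Q,\mathbf r_\epsilon)-\epsilon)}$. The sub-boxes are independent given the context. By Lemma 6, the probability that none reaches the required sum is at most $(1-\frac1{4K+4})^{n^2}$.

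For Part 3, let $j\le k$ be the smallest index that maximizes $-\beta_j(Q,\mathbf r_\epsilon)$. At $(Q,\mathbf r_\epsilon)$ we then have $\Phi_j=0$ and $v_j=v_k$, so $\sigma_j\ge v_k$. If $j>0$, then $\beta_j<\beta_{j-1}$, which forces $r_j>0$. Apply Part 2 to the sub-box of height $j$ that contains a leaf of type $Q$. ∎

On $\mathcal G$, a leaf $m$ of type $Q$ gives the following bounds for every $w$:
$$\begin{aligned}m\in\mathcal A_w&\implies L(\mathcal A_w)\ge e^{n(a_\epsilon(Q)-\epsilon)}\ \text{ and }\ L(\mathcal A_w^c)\ge e^{n(b_\epsilon(Q)-\epsilon)},\\ m\notin\mathcal A_w&\implies L(\mathcal A_w^c)\ge e^{n(c_\epsilon(Q)-\epsilon)}.\end{aligned}\tag{12}$$
To see this, apply Part 2 to boxes of leaves that agree with $m$ above layer $j$. For $a_\epsilon$, take those in $\mathcal A_w$. For the terms $j\ge j_0$ of $b_\epsilon$ and $c_\epsilon$, take those whose index in layer $j_0$ is not $w_{j_0}$. For the terms $j<j_0$ of $c_\epsilon$, take all of them.

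**Lemma 10.** *Let $n$-types $Q_n\in\mathcal Q$ converge to $Q$, and let $\lambda>\sigma_k(Q,\mathbf r)$ be real. For regular boxes of height $k$ and rates $\mathbf r$, we have $\Pr\{L(\mathcal B)\le e^{n\lambda}\}\to1$, uniformly over boxes and over contexts of type $(Q_n)_{U_{>k}Y}$.*

*Proof.* There is $\delta>0$ such that, for large $n$, every $\tilde Q\sim_kQ_n$ has $\Phi_k\ge\delta$ or $v_k\le\lambda-\delta$. Otherwise compactness and semicontinuity would give $\tilde Q\sim_kQ$ with $\Phi_k=0$ and $v_k\ge\lambda$.

By Lemma 6, some type of the first kind occurs with probability $\lesssim e^{-n\delta}$. The types of the second kind have total mean contribution $\lesssim e^{n(\lambda-\delta)}$. Markov's inequality completes the proof. ∎

### A. The Total Error

We have $\bar e_S^{\rm t}=\mathbb P_*(\mathcal E)$, where $\mathcal E=\{L(\mathcal A)<e^{nT}L(\mathcal A^c)\}$.

For $m\notin\mathcal A$, let $k$ be the highest layer with $m_k\ne1$, and let $l$ be the highest such layer in $S$. This partitions $\mathcal A^c$ into sets $\mathcal B_{k,l}$ indexed by the admissible pairs. Each is a regular box of height $k$ and rates $\mathbf R^l$, and its nodes in layers up to $k$ are off the transmitted path.

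The *companion* of $m\in\mathcal B_{k,l}$ is the leaf $m'=(1,\dots,1,m_{>l})\in\mathcal A$. If $k=l$, then $m'=\mathbf 1$. If $k>l$, the nodes of $m'$ in layers up to $l$ lie neither on the transmitted path nor on any path of $\mathcal B_{k,l}$. Given the output and all those paths, they therefore retain their ensemble law.

*Upper bound.* On $\mathcal E\cap\mathcal G$, Part 1 of Lemma 9 gives a box $\mathcal B_{k,l}$ and a type $Q$ occurring in it such that
$$L(\mathcal A)<e^{n(T+v_k(Q,\mathbf R^l)+2\epsilon)}.$$
Let $\hat Q$ be the type of $\mathbf 1$. Let $Q'$ be the type of the companion of the lexicographically first leaf of type $Q$ in this box. By (12),
$$\max\{a_\epsilon(\hat Q),a_\epsilon(Q')\}<T+C\epsilon+v_k(Q,\mathbf R^l_\epsilon).$$
Thus the triple is feasible for $\Psi_S^{\rm t}(\mathbf R_\epsilon,T+C\epsilon)$.

Now fix a triple. The type $\hat Q$ has probability $\lesssim e^{-n\mathsf D(\hat Q)}$. Given it, $Q$ occurs in the box with probability $\lesssim e^{-n\Phi_k(Q,\mathbf R^l)}$. If $k>l$, the selected companion then has type $Q'$ with probability $\approx e^{-n\sum_{j\le l}d_j(Q')}$. A union bound yields
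$$\bar e_S^{\rm t}\lesssim e^{-n[\Psi_S^{\rm t}(\mathbf R_\epsilon,T+C\epsilon)-K\epsilon]}+\mathbb P_*(\mathcal G^c).\tag{13}$$

*Lower bound.* Take a feasible triple in (4) with finite objective value $J$, and with $Q'=\hat Q$ if $k=l$. Choose $\lambda$, and then any sufficiently small $\epsilon$, such that
$$\max\{a(\hat Q),a(Q')\}<\lambda<T+v_k(Q,\mathbf R^l)-C\epsilon.$$
Approximate the triple by types $\hat Q_n\sim_kQ_n\sim_lQ_n'$ using Lemma 7, with $Q_n'=\hat Q_n$ if $k=l$. For $m\in\mathcal B_{k,l}$, let $\mathcal H_m$ be the event that $\mathbf 1$, $m$ and $m'$ have these types. Since $\beta_k=\Phi_k-\Delta_k$,
$$\sum_m\mathbb P_*(\mathcal H_m)=e^{-n[J-\Delta_k(Q,\mathbf R^l)]+o(n)}.\tag{14}$$

Condition on $\mathcal H_m$, and classify the leaves of $\mathcal A$ by their lowest node on the paths of $\mathbf 1$ and $m'$. This produces at most $2K+2$ regular boxes, with heights $j\notin S$ and rates $\mathbf R^0$. Their contexts have marginal types of $\hat Q_n$ or $Q_n'$. Their remaining nodes avoid all three conditioned paths, because the path of $m$ follows that of $m'$ above layer $l$ and leads to no leaf of $\mathcal A$ from layer $l$ down. Lemma 10 gives $L(\mathcal A)\le(2K+2)e^{n\lambda}$ with conditional probability tending to one.

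Also $\mathbb P_*(\mathcal G\mid\mathcal H_m)\to1$, since $\mathbb P_*(\mathcal H_m)\ge e^{-O(n)}$. On $\mathcal G\cap\mathcal H_m$, Part 3 of Lemma 9 gives $e^{nT}L(\mathcal A^c)\ge e^{n(\lambda+\epsilon)}$. Hence $\mathbb P_*(\mathcal E\cap\mathcal G\mid\mathcal H_m)\ge\frac12$.

On $\mathcal G$, at most $e^{n(\Delta_k(Q_n,\mathbf R^l)+\epsilon)}$ of the events $\mathcal H_m$ occur. By (14),
$$\bar e_S^{\rm t}\ge e^{-n(\Delta_k(Q_n,\mathbf R^l)+\epsilon)}\sum_m\mathbb P_*(\mathcal E\cap\mathcal G\cap\mathcal H_m)\ge e^{-n(J+\epsilon)+o(n)}.\tag{15}$$

### B. The Undetected Error

We have $\bar e_S^{\rm u}=\sum_{w\ne\mathbf 1_S}\mathbb P_*(\mathcal E_w)$, where $\mathcal E_w=\{L(\mathcal A_w)\ge e^{nT}L(\mathcal A_w^c)\}$.

Let $l$ be the highest layer with $w_l\ne1$. Then $\mathcal A_w$ is the union, over admissible $(k,l)$, of the regular boxes $\mathcal A_w\cap\mathcal B_{k,l}$, which have height $k$ and rates $\mathbf R^0$. The number of $w$ with a given $l$ is $\approx e^{nR_{S,l}}$. For fixed $k\ge j_0$ we have $R_{S,l}\le R_{S,k}$, with equality at the admissible choice $l=\max(S\cap[k])$.

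*Upper bound.* Almost surely $L(\mathcal A_w^c)>0$. So on $\mathcal E_w\cap\mathcal G$, one of these boxes contains a type $Q$ with $L(\mathcal A_w)<e^{n(v_k(Q,\mathbf R^0)+2\epsilon)}$. Apply (12) to a leaf of this type and to $\mathbf 1$, whose type we call $\hat Q$. This gives
$$T-C\epsilon+\max\{c_\epsilon(\hat Q),b_\epsilon(Q)\}<v_k(Q,\mathbf R^0_\epsilon).$$
The pair of types occurs with probability $\lesssim e^{-n[\mathsf D(\hat Q)+\Phi_k(Q,\mathbf R^0)]}$. Summing over types, boxes and $w$ gives
$$\bar e_S^{\rm u}\lesssim e^{-n[\Psi_S^{\rm u}(\mathbf R_\epsilon,T-C\epsilon)-2K\epsilon]}+M\,\mathbb P_*(\mathcal G^c).\tag{16}$$

*Lower bound.* Take a feasible $(k,\hat Q,Q)$ in (5) with finite value $J$. Choose $\lambda$ and a small $\epsilon$ such that
$$\max\{c(\hat Q),b(Q)\}<\lambda<v_k(Q,\mathbf R^0)-T-C\epsilon,$$
and round the pair by Lemma 7. Fix $w$ with $l=\max(S\cap[k])$. For $m\in\mathcal A_w\cap\mathcal B_{k,l}$, let $\mathcal H_m$ be the event that $\mathbf 1$ and $m$ have the rounded types.

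Classify all leaves by their lowest node on these two paths. This gives at most $2K+2$ regular boxes with rates $\mathbf R$. Those attached to the path of $m$ with height less than $j_0$ lie in $\mathcal A_w$. Lemma 10 applies with our $\lambda$ to all the others, by the definitions of $b$ and $c$. Given $\mathcal H_m$, therefore, $L(\mathcal A_w^c)\le(2K+2)e^{n\lambda}$ with probability tending to one.

On $\mathcal G\cap\mathcal H_m$, Lemma 9 gives $L(\mathcal A_w)\ge e^{n(T+\lambda+\epsilon)}$. Hence $\mathbb P_*(\mathcal E_w\cap\mathcal G\mid\mathcal H_m)\ge\frac12$. The counting step in (15) now yields
$$\mathbb P_*(\mathcal E_w)\ge e^{-n[\mathsf D(\hat Q)+\Phi_k(Q,\mathbf R^0)+\epsilon]+o(n)}.$$
Summing over these $w$ gives $\bar e_S^{\rm u}\ge e^{-n(J+\epsilon)+o(n)}$.

### C. Matching the Bounds

We have proved, at every $(\mathbf R,T)$, that
$$\limsup_{\epsilon\downarrow0}\Psi_S^\star(\mathbf R_\epsilon,T\pm C\epsilon)\le\liminf_n\frac{-\ln\bar e_S^\star}{n}\le\limsup_n\frac{-\ln\bar e_S^\star}{n}\le\Psi_S^\star(\mathbf R,T),\tag{17}$$
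with the plus sign for $\mathrm t$ and the minus sign for $\mathrm u$. This proves the claim at continuity points.

For any extended-real function $\varphi$ on an interval, only countably many $t$ satisfy $\limsup_{\epsilon\downarrow0}\varphi(t+\epsilon)<\varphi(t)$. Indeed, for some rational $q$, such a $t$ is a point of $\{\varphi>q\}$ that is isolated from the right. So the two ends of (17) agree at all but countably many points of each line in direction $(-1,\dots,-1,\pm C)$.

By compactness, $\sigma_j$ is upper semicontinuous in the rates. The constraints in (4) and (5) are therefore open in $(\mathbf R,T)$, and $\Psi_S^\star$ is upper semicontinuous. It follows that the set where the conclusion fails is Borel. By Fubini's theorem it has measure zero.

Finally, let $W>0$ and $r_k>0$. The distribution
$$Q^0=\hat Q_{U_{>k}Y}\,P_{U_1\cdots U_k|U_{>k}}\tag{18}$$
belongs to $\mathcal Q$ and has $d_j=0$ for $j\le k$. For small $\epsilon$, mix a maximizer of $\sigma_k(\hat Q,\mathbf r)$ with $Q^0$, giving $Q^0$ the weight $K\epsilon/r_k$. By the convexity of $\beta_k-\beta_j$, the mixture has $\Phi_k(\cdot,\mathbf r_\epsilon)=0$.

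On $\{\Phi_k=0\}$ the function $v_k$ equals $f-\beta_k$, which is concave and bounded on $\mathcal Q$. Hence $\sigma_k(\hat Q,\mathbf r_\epsilon)\ge\sigma_k(\hat Q,\mathbf r)-O(\epsilon)$ uniformly in $\hat Q$. For some constant $C'$ it follows that
$$\Psi_S^\star(\mathbf R_\epsilon,T\pm C\epsilon)\ge\Psi_S^\star(\mathbf R,T\pm C'\epsilon).$$
The function $T\mapsto\Psi_S^\star(\mathbf R,T)$ is monotone, so it has only countably many discontinuities. With (17), this proves the last claim. ∎

## Appendix A: Proof of Proposition 4

We may restrict (2) to $Q,\hat Q\ll P\times W$. Write its maximum as a maximum over $s\in[0,1]$, with weights $1-s$ and $s$ on the two entries. The extreme points of $\{s\le\rho_1\le\dots\le\rho_k\le1\}$ are the step vectors, so
$$(1-s)\Phi_k(Q,\mathbf R)=\max_\rho\sum_{j\le k}(\rho_j-s)(d_j(Q)-R_j).$$
In the same way,
$$s\,\Phi_k(\hat Q,\mathbf R^0)=\max_\theta\sum_{j\le k}(\theta_j-1+s)(d_j(\hat Q)-R_j^0).$$
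By (11), the objective of (2) is the maximum over $(s,\rho,\theta)$ of
$$\kappa+\Big[\sum_{j\le k}\theta_jd_j(\hat Q)-(1-s)f(\hat Q)\Big]+\Big[\sum_{j\le k}\rho_jd_j(Q)-sf(Q)\Big]$$
plus the rate and threshold terms of (6). For constant composition codes, drop the constraints $Q_U=\hat Q_U=P$ and subtract $\mathbb E_Qg+\mathbb E_{\hat Q}\hat g$. The supremum over mean-zero $g,\hat g$ restores these constraints.

The resulting function is affine in the parameters. It is continuous and convex in $(\hat Q,Q)$, being a nonnegative combination of terms $\mathsf D$ and $\beta_k-\beta_j$, plus affine terms. The pairs $(\hat Q,Q)$ form a compact convex set, so Sion's minimax theorem [16] allows us to interchange the minimum and the supremum. The inner minimum is continuous in the parameters, so we may assume $0<s<1$.

For $j=1,\dots,k$ in turn, minimize over $Q_{U_j|U_{>j}Y}$ and $\hat Q_{U_j|U_{>j}Y}$ using
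$$\min_V\{\rho D(V\|p)-\mathbb E_V\ln h\}=-\rho\ln\sum_up(u)h(u)^{1/\rho}.$$
What remains is $\kappa-\mathbb E\ln(h_k^{1-s,\theta,\hat g}h_k^{s,\rho,g})$. Its minimum over the common marginal is the logarithmic term of (6).

For $j\in S$, the coefficient of $\theta_j$ is $d_j(\hat Q)\ge0$. Raising $\theta_j$ to $\theta_{j+1}$ therefore cannot lower the value. ∎

## Appendix B: Proof of Proposition 5

Use the decoder with threshold $T$ as a competitor at the thresholds $T\pm\delta$. This gives
$$\Gamma_S(T-\delta)\le\bar e_S^{\rm t}(T)+e^{-n\delta}\Gamma_S(T),\qquad \Gamma_S(T+\delta)\le\Gamma_S(T)+e^{n(T+\delta)}\bar e_S^{\rm u}(T).$$
Under the respective hypotheses, Theorem 1 shows that the term containing $\Gamma_S(T)$ is negligible compared with the left side. For large $n$ we obtain
$$\tfrac12\Gamma_S(T-\delta)\le\bar e_S^{\rm t}(T)\le\Gamma_S(T),$$
$$\tfrac12e^{-n(T+\delta)}\Gamma_S(T+\delta)\le\bar e_S^{\rm u}(T)\le e^{-nT}\Gamma_S(T).$$
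Since $G_S$ is 1-Lipschitz, letting $\delta\downarrow0$ proves both parts.

Now let $W>0$. By (2), $G_{S,k}$ is convex in $T$ and is at least $\max\{0,-R_{S,k}-T\}$. Equality holds for large $|T|$: take one distribution to be $P\times W$ and the other to be the corresponding $Q^0$ of (18).

By convexity, $G_{S,k}$ is strictly decreasing wherever it is positive. Likewise, $G_{S,k}(T)+T$ is strictly increasing wherever it exceeds $-R_{S,k}$. Applying these two facts to an index $k$ that attains $G_S(T)$ proves the last assertion. ∎
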